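# A short proof that the Maulik–Okounkov algebra of the Jordan quiver is quantum toroidal $\mathfrak{gl}_1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the K-theoretic stable envelope of the instanton moduli space, divided by its diagonal part, is a slope truncation of the toroidal universal $R$-matrix. Both solve the same elementary problem, which has at most one solution. Zhu's isomorphism between the Maulik–Okounkov algebra and quantum toroidal $\mathfrak{gl}_1$ follows by taking matrix elements. We also recover the equality of the geometric and algebraic quantum difference equations, and their degeneration to the Dubrovin connection.

## 1. Introduction

Okounkov and Smirnov [OS], following Maulik and Okounkov [MO], attached to each quiver an algebra $U^{MO}$ generated by matrix elements of geometric $R$-matrices. For the Jordan quiver it was expected to be $U_{q_1,q_2}(\ddot{\mathfrak{gl}}_1)$. The following results are known.

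- Neguţ [N5] embeds the double K-theoretic Hall algebra of any quiver in $U^{MO}$. He reduces surjectivity to a conjecture about the coproduct.
- Zhu [Z1] obtains the isomorphism for the Jordan quiver. He embeds slope subalgebras in wall subalgebras using Pieri rules for stable bases. He then degenerates two quantum difference equations to the Dubrovin connection and compares the resulting formulas for its monodromy.
- Zhu [Z2] treats all quivers, including integral forms. The argument proceeds wall by wall and uses the categorical slope decomposition of Pădurariu and Toda.

**What is new.** We give a direct proof of the isomorphism of [Z1], including the coproducts at all slopes and the wall $R$-matrices. The new ingredient is a characterization of the stable envelope by its two Laurent expansions (Lemma 1). Geometry satisfies it because Hecke correspondences preserve the attracting set (Lemma 2). Algebra satisfies it by the defining relation of the Drinfeld double (Lemma 3).

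The proof of the isomorphism occupies Sections 3 and 4. About K-theoretic stable envelopes it assumes only their existence and defining axioms. It uses no Pieri rules, cohomological Maulik–Okounkov Lie algebra, differential equations, monodromy or categorical decompositions.

Section 5 deduces the degeneration theorem of [Z1]. We neither use nor reprove the monodromy formulas of [Z1], and we do not treat the general quivers or integral forms of [Z2].

**Earlier ideas.** Twisting the Drinfeld coproduct by part of the $R$-matrix goes back to [KT, EKP]; see [GTW, N6] for related constructions. The link between the diagonal part of the stable envelope and the Drinfeld coproduct appears in [N4]. Comparing degrees at $0$ and $\infty$ is the usual rigidity method of [OS]. Reading off currents from a Gauss decomposition is due to Ding and Frenkel [DF].

## 2. Setting and statements

Put $\mathbb F=\mathbb Q(q_1^{1/2},q_2^{1/2})$, $q=q_1q_2$ and $[x]=x^{1/2}-x^{-1/2}$. Define
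$$
\zeta(x)=\frac{(1-q_1x)(1-q_2x)}{(1-x)(1-qx)}=\zeta\Big(\frac1{qx}\Big),\qquad
\gamma_k=\frac{[q^k]}{k[q_1^k][q_2^k]},
$$
and write $\gamma_{m,l}=\gamma_{\gcd(m,l)}$ and $\kappa=-1/\gamma_1$.

### 2.1. The toroidal algebra

Let $U$ be quantum toroidal $\mathfrak{gl}_1$, equivalently the elliptic Hall algebra, with central elements $c_1=c$ and $c_2=1$. We use the conventions of [N3, §§2–3]. The generators are $P_{m,l}$ for $(m,l)\in\mathbb Z^2\setminus0$, and we call $l$ the *vertical degree*. Put $e_k=P_{1,k}$, $f_k=P_{-1,k}$ and
$$
\sum_{j\ge0}\psi^\infty_jz^{-j}=c\exp\sum_{k>0}\frac{[q^k]}kP_{0,k}z^{-k},\qquad
\sum_{j\ge0}\psi^0_{-j}z^{j}=c^{-1}\exp\sum_{k>0}\frac{[q^k]}kP_{0,-k}z^{k}.
$$
Let $U^+$ and $U^-$ be generated by the $e_k$ and the $f_k$ respectively. We use three standard, purely algebraic facts from [BS, S, N1], collected in [N3].

**(A1)** We have $U=U^-\otimes\mathbb F[c^{\pm1},P_{0,k}]\otimes U^+$. The formula
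$$
\Upsilon(f_{k_1}\cdots f_{k_m})=\Upsilon(e_{k_m}\cdots e_{k_1})
=\operatorname{Sym}\Big[z_1^{k_1}\cdots z_m^{k_m}\prod_{i<j}\zeta(z_i/z_j)\Big]
$$
defines injective linear maps on $U^-$ and on $U^+$.

**(A2)** The Drinfeld coproduct makes both series $\psi$ grouplike, and
$$
\Delta e_k=e_k\otimes1+\sum_{j\ge0}\psi^\infty_j\otimes e_{k-j},\qquad
\Delta f_k=1\otimes f_k+\sum_{j\ge0}f_{k+j}\otimes\psi^0_{-j}.
$$
There is a graded bialgebra pairing between $U^+[c^{\pm1},\psi^\infty_j]$ and $U^-[c^{\pm1},\psi^0_{-j}]$, with $\langle e_k,f_{-k}\rangle=\gamma_1^{-1}$. In Sweedler notation,
$$
\langle E,FF'\rangle=\langle E_1,F\rangle\langle E_2,F'\rangle,\qquad
E_1F_1\langle E_2,F_2\rangle=\langle E_1,F_1\rangle F_2E_2. \tag{1}
$$

**(A3)** Generators on a line through the origin commute, except that
$$
\gamma_{m,l}[P_{m,-l},P_{-m,l}]=c^{-m}-c^m\qquad(m>0). \tag{2}
$$
For $w\in\mathbb Q$ put
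$$
\Theta_w=\exp\sum_{m>0,\ l/m=w}\gamma_{m,l}\,P_{m,-l}\otimes P_{-m,l}.
$$
Expanding $\prod_w\Theta_w$, with $w$ decreasing from left to right, gives $\sum_vE_v\otimes F_v$, where $\{E_v\}$ and $\{F_v\}$ are dual bases of $U^+$ and $U^-$.

For irrational $s$, let $\Theta_{>s}$ and $\Theta_{<s}$ be the products, in the same order, over $w>s$ and $w<s$.

### 2.2. The modules

The instanton moduli space $M(n,r)$ parametrizes ADHM data $(B_1,B_2,\mathsf i,\mathsf j)$ for which $\operatorname{im}\mathsf i$ generates $\mathbb C^n$ under $B_1,B_2$. Let $K(r)$ be the localized equivariant K-theory of $\bigsqcup_nM(n,r)$, with framing weights $a_1,\dots,a_r$.

Fixed points are $r$-tuples of partitions $\lambda$. We identify a box with its weight $a_iq_1^jq_2^k$ in the tautological bundle $\mathcal V$. Let $|\lambda\rangle$ be the class whose restriction to $\mu$ is $\delta_{\lambda\mu}q_1^{\binom{|\lambda|}2}$. Put
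$$
Y_\lambda(z)=\prod_i(1-a_i/z)\prod_{x\in\lambda}\zeta(x/z)
=\frac{\prod_{x\text{ addable}}(1-x/z)}{\prod_{x\text{ removable}}(1-qx/z)}.
$$
After rescaling and shifting the index $k$, the action of $U$ on $K(r)$ from [FT, SV, N2] is
$$
\begin{gathered}
\langle\lambda+x|f_k|\lambda\rangle=\kappa x^kq^{r/2}Y_\lambda(qx),\qquad
\langle\lambda-x|e_k|\lambda\rangle=\frac{\kappa x^k}{Y_\lambda(x)},\\
\psi(z)|\lambda\rangle=q^{r/2}\frac{Y_\lambda(qz)}{Y_\lambda(z)}|\lambda\rangle .
\end{gathered}\tag{3}
$$
Here $\psi^0$ and $\psi^\infty$ act by the expansions of $\psi(z)$ at $0$ and $\infty$. Geometrically, on $M(n,r)$,
$$
f_k=(1-q_1)(1-q_2)\,q_1^n\prod_i(-q^{-1/2}a_i)\cdot\pi_{+*}\big(\mathcal L^{k-r}\otimes\pi_-^*(\,\cdot\,)\big). \tag{4}
$$
The maps $\pi_-,\pi_+$ project the Hecke correspondence to $M(n,r)$ and $M(n+1,r)$. This correspondence parametrizes surjections $\mathbb C^{n+1}\to\mathbb C^n$ of ADHM data, with kernel $\mathcal L$, and $\pi_+$ is proper.

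Iterating (3) gives, for $\mu\subset\lambda$ with $|\lambda\setminus\mu|=m$,
$$
\begin{gathered}
\langle\lambda|f_{k_1}\cdots f_{k_m}|\mu\rangle=C^-\Sigma,\qquad
\langle\mu|e_{k_m}\cdots e_{k_1}|\lambda\rangle=C^+\Sigma,\\
\Sigma=\sum z_1^{k_1}\cdots z_m^{k_m}\prod_{i<j}\zeta(z_i/z_j).
\end{gathered}\tag{5}
$$
The sum runs over the *standard* orderings $z_1,\dots,z_m$ of $\lambda\setminus\mu$, those in which the boxes can be removed from $\lambda$. The factors
$$
C^-=\prod_{x\in\lambda\setminus\mu}\kappa q^{r/2}Y_\mu(qx),\qquad C^+=\prod_{x\in\lambda\setminus\mu}\frac{\kappa}{Y_\lambda(x)}
$$
are finite and nonzero.

Define $\widetilde U$ by adjoining to $U$ two kinds of elements:

- primitive central elements $\omega_k$ for $k\ne0$, of vertical degree $k$, acting by $\sum_ia_i^k$;
- the usual grouplike grading element $D^{\pm1}$, with $DP_{m,l}D^{-1}=q^{-m/2}P_{m,l}$, where $D$ acts by $q^{|\lambda|/2}$.

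Define $\tau_k\in\widetilde U$ by
$$
[q_1^k][q_2^k]\,\tau_k=q^{-k/2}\omega_k-\operatorname{sgn}(k)P_{0,k}. \tag{6}
$$
By (3), $\tau_k$ acts by $\sum_{x\in\lambda}x^k$.

### 2.3. Stable envelopes

Let $V=K(r_1)$ and $W=K(r_2)$ have framing weights $a_i$ and $ub_j$, and put $\Bbbk=\mathbb F(a,b)$. An element of vertical degree $l$ acts on $W$ as $u^l$ times an operator independent of $u$. We leave these powers of $u$ implicit.

The fixed components of $\mathbb C^*_u$ on $M(n,r_1+r_2)$ are $X_{n_1}=M(n_1,r_1)\times M(n_2,r_2)$, with $n_1+n_2=n$. Write $\mathcal W$ for the framing bundle. We use the polarization $\mathcal V\mathcal W^*+(q_1^{-1}-1)\mathcal V\mathcal V^*$ and the chamber with repelling normal bundle
$$
N_-=\mathcal V_2\mathcal W_1^*+q^{-1}\mathcal W_2\mathcal V_1^*-(1-q_1^{-1})(1-q_2^{-1})\mathcal V_2\mathcal V_1^*.
$$
The stable envelope $\operatorname{Stab}_s:V\otimes W\to K(r_1+r_2)$ of slope $\mathcal O(1)^s$, where $\mathcal O(1)=\det\mathcal V$, is defined before localization. Its axioms are as follows [OS, §2.1].

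- **Support.** It is supported on the full attracting set.
- **Normalization.** Its diagonal block on $X_{n_1}$ is multiplication by
$$(-q^{-1/2})^{n_1r_2}q_1^{n_1n_2}\det(\mathcal W_2\mathcal V_1^*)\,{\textstyle\bigwedge^\bullet}N_-^* .$$
- **Degree.** The $u$-degrees of its block from $X_{n_1}$ to $X_{n_1-m}$ lie in the Newton interval of the diagonal block on $X_{n_1-m}$, shifted by $sm$.

For fixed $n$, only the position of $s$ relative to fractions with denominator at most $n$ matters. So we may take $s$ irrational, and the slopes $w\pm0$ make sense for $w\in\mathbb Q$.

Our basis absorbs the factor $q_1^{n_1n_2}$. Hence $\operatorname{Stab}_s=d\,J$, where
$$
d\big(|\lambda\rangle\otimes|\mu\rangle\big)=d_{\lambda,\mu}|\lambda,\mu\rangle,\qquad
d_{\lambda,\mu}=\prod_{x\in\lambda}q^{r_2/2}Y_\mu(qx)\prod_{y\in\mu}\prod_i(1-a_i/y), \tag{7}
$$
and $J$ is unitriangular and rational in $u$. For a rational operator, superscripts $0$ and $\infty$ denote its expansions at $u=0$ and $u=\infty$.

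The opposite chamber gives $\operatorname{Stab}'_s=d'J'$, obtained by exchanging the two framing blocks. The geometric $R$-matrix and the wall $R$-matrices are
$$
R=(\operatorname{Stab}_s')^{-1}\operatorname{Stab}_s,\qquad
R_w^+=\operatorname{Stab}_{w+0}^{-1}\operatorname{Stab}_{w-0},\qquad
R_w^-=(\operatorname{Stab}'_{w+0})^{-1}\operatorname{Stab}'_{w-0}.
$$

Take $V=K(1)$ with $a_1=1$ as auxiliary space. Then $U^{MO}\subset\prod_r\operatorname{End}K(r)$ is the $\mathbb F$-algebra generated by the coefficients of all $\langle\lambda'|R^0|\lambda\rangle$ and $\langle\lambda'|R^\infty|\lambda\rangle$. This is the usual convention, in which the vacuum matrix element is a tautological class. We will see that the other auxiliary spaces $K(r_1)$ give nothing more.

The coproduct of $U^{MO}$ is $\Delta_s(g)=\operatorname{Stab}_s^{-1}g\operatorname{Stab}_s$. With $\Omega=(n_1r_2+n_2r_1)/2$, the wall subalgebra at $w$ is generated by the matrix elements of $q^{\pm\Omega}$ and $R_w^\pm$.

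### 2.4. Results

**Theorem 1.** For all $r_1,r_2$ and $s$,
$$J^0=\Theta_{>s},\qquad J^\infty=\Theta_{<s}^{-1}.$$
Consequently $R_w^+=\Theta_w$ and $R_w^-=(\Theta_w)_{21}$.

**Theorem 2.** For every $s$, the action on the modules $K(r)$ is an isomorphism $\widetilde U\xrightarrow{\sim}U^{MO}$. It is an isomorphism of topological Hopf algebras, with
$$
\Delta_s(g)=\Theta_{>s}^{-1}\Delta^{\rm op}(g)\Theta_{>s}
=(\Theta_{<s}\Theta_\infty)\,\Delta(g)\,(\Theta_{<s}\Theta_\infty)^{-1}, \tag{8}
$$
where $\Theta_\infty=q^\Omega\exp\sum_{k>0}\gamma_kP_{0,k}\otimes P_{0,-k}$.

The wall subalgebra at $w$ is the slope subalgebra generated by $c^{\pm1}$, $D^{\pm1}$ and the $P_{\pm m,\mp l}$ with $l/m=w$. The box-creating halves of the wall subalgebras generate $U^-$, and the box-removing halves generate $U^+$.

This is the precise form of the isomorphism "up to some centres" in [Z1]. One sets $c_2=1$ and adjoins the $\omega_k$. One must also include the grading element $D$, because it is the leading coefficient of the vacuum matrix element of $R$.

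## 3. Proof of Theorem 1

Put
$$
\Phi_k^0=f_k\otimes1+\sum_{j\ge0}\psi^0_{-j}\otimes f_{k+j},\qquad
\Phi_k^\infty=f_k\otimes1+\sum_{j\ge0}\psi^\infty_j\otimes f_{k-j}.
$$
Let $G^0$ and $G^\infty$ be operators on $V\otimes W$ with entries in $\Bbbk((u))$ and $\Bbbk((u^{-1}))$ respectively. We call them an *$s$-pair* if the following three conditions hold.

1. For $\bullet=0,\infty$ we have $G^\bullet=1+\sum_{m\ge1}G_m^\bullet$, where $G^\bullet_m$ changes $(n_1,n_2)$ by $(-m,m)$.
2. $G^0_m$ contains only powers $u^l$ with $l>sm$, and $G_m^\infty$ only powers with $l<sm$.
3. For every $k$, coefficient by coefficient in $u$,
$$(G^0)^{-1}\Phi^0_kG^0=(G^\infty)^{-1}\Phi_k^\infty G^\infty .$$

**Lemma 1.** There is at most one $s$-pair.

*Proof.* Suppose two $s$-pairs first differ in their $m$-th components, by $\delta^0$ and $\delta^\infty$. The part of $G^{-1}\Phi_kG$ of bidegree $(1-m,m)$ is $[f_k\otimes1,G_m]$ plus an expression in $\Phi_k$ and $G_1,\dots,G_{m-1}$. Subtracting the two instances of condition 3 gives
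$$[f_k\otimes1,\delta^0]=[f_k\otimes1,\delta^\infty].$$
The operator $f_k\otimes1$ does not involve $u$. By condition 2 the two sides have no power of $u$ in common, so both vanish.

Thus $\delta^\bullet$ commutes with every $f_k\otimes1$. It kills $|\varnothing\rangle\otimes W$, because it lowers $n_1$. Finally, the $f_k$ generate $V$ from $|\varnothing\rangle$. This follows from (3) and the Vandermonde determinant, since addable boxes have distinct weights and nonzero coefficients. Hence $\delta^0=\delta^\infty=0$. ∎

**Lemma 2.** $(J^0,J^\infty)$ is an $s$-pair.

*Proof.* Let $S\subset\mathbb C^n$ be the subspace generated by $\mathsf i(\mathbb C^{r_1})$ under $B_1,B_2$. The attracting set of the whole fixed locus is
$$Z=\{\mathsf j(S)\subset\mathbb C^{r_1}\}.$$
Indeed, the components $\mathbb C^{r_1}\to\mathbb C^{r_2}$ of the invariants $\mathsf j\cdot\mathrm{word}(B_1,B_2)\cdot\mathsf i$ have repelling weight, so they vanish if a limit exists. Conversely, if they vanish then $(S,\mathbb C^{r_1})$ is a subrepresentation, and the limit is the associated graded representation.

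The subsets $Z_j=\{\dim S\le j\}\subset Z$ are closed, and $Z_j\setminus Z_{j-1}$ is the attracting affine bundle over $X_j$. By the support axiom, $\operatorname{Stab}_s$ sends classes on $X_j$ to classes supported on $Z_j$. This gives condition 1. The degree axiom says that $u^{-sm}J_m$ is bounded at $0$ and at $\infty$. Since $sm\notin\mathbb Z$, this gives condition 2.

We claim that, before localization, the image of $\operatorname{Stab}_s$ consists of all classes supported on $Z$. Let $\alpha$ be supported on $Z_j$. By excision and homotopy invariance, its restriction to the complement of $Z_{j-1}$ is obtained from some class $\alpha_0$ on $X_j$, by pulling back to $Z_j\setminus Z_{j-1}$ and pushing forward. A class of this form is determined by its restriction $\alpha_0\cdot\bigwedge^\bullet N_-^*$ to $X_j$, since $\bigwedge^\bullet N_-^*$ is not a zero divisor. By the normalization axiom, some $\operatorname{Stab}_s(\alpha_1)$ with $\alpha_1$ on $X_j$ has the same restriction. Then $\alpha-\operatorname{Stab}_s(\alpha_1)$ is supported on $Z_{j-1}$, and the claim follows by induction on $j$.

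Two points related by the Hecke correspondence have the same invariants $\mathsf j\cdot\mathrm{word}(B_1,B_2)\cdot\mathsf i$. So by (4), $f_k$ preserves the classes supported on $Z$. By the claim,
$$
\operatorname{Stab}_s^{-1}f_k\operatorname{Stab}_s=J^{-1}(d^{-1}f_kd)J
\quad\text{has entries in }\Bbbk[u^{\pm1}]. \tag{9}
$$

From (7) we have
$$
\frac{d_{\lambda+x,\mu}}{d_{\lambda,\mu}}=q^{r_2/2}Y_\mu(qx),\qquad
\frac{d_{\lambda,\mu+y}}{d_{\lambda,\mu}}=Y_\lambda(y). \tag{10}
$$
Combine this with (3) and $Y_{(\lambda,\mu)}=Y_\lambda Y_\mu$. The operator $d^{-1}f_kd$ adds a box to $\lambda$ with the same coefficient as $f_k\otimes1$. It adds a box $y$ to $\mu$ with the same coefficient as $\psi(y)\otimes f_k$. Its expansions are therefore $\Phi_k^0$ and $\Phi_k^\infty$. The two expansions of a Laurent polynomial agree, so (9) gives condition 3. ∎

**Lemma 3.** $(\Theta_{>s},\Theta_{<s}^{-1})$ is an $s$-pair.

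*Proof.* Conditions 1 and 2 hold by definition. Formally, condition 3 is the usual intertwining identity
$$\Phi^0_k\,\Theta_{>s}\Theta_{<s}=\Theta_{>s}\Theta_{<s}\,\Phi^\infty_k .$$
The two factors are series in opposite directions, so we justify the manipulation by pairing the second tensor factor with $U^+$.

For $E\in U^+$ and $F\in U^-$, define $\partial_FE$ and $\partial'_FE$ in $U^+$ by
$$
\langle\partial_FE,F'\rangle=\langle E,FF'\rangle,\qquad
\langle\partial'_FE,F'\rangle=\langle E,F'F\rangle\qquad(F'\in U^-).
$$
Explicitly, $\partial_FE=\langle E_1,F\rangle E_2$. To obtain $\partial'_FE$, take $E_1\langle E_2,F\rangle$, move the $\psi$'s to the right and apply the counit to them. The operators $\partial$ commute with the operators $\partial'$.

In $\Delta(E)$, vertical degrees are bounded below in the first factor and above in the second. So for fixed $E$, we have $\partial_FE=0$ when $F$ has very positive vertical degree, and $\partial'_FE=0$ when it has very negative vertical degree. Both vanish if $F$ has more letters than $E$.

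Let $\mathcal C^0$ be the ring of formal sums $\sum_{m\ge0}\sum_l T_{m,l}$, where $T_{m,l}\in U\otimes U^-$ has second factor of degree $(-m,l)$, and $l$ is bounded below for each $m$. Define $\mathcal C^\infty$ likewise, with $l$ bounded above. Then $\Theta_{>s}^{\pm1}$ and $\Phi^0_k$ lie in $\mathcal C^0$, while $\Theta_{<s}^{\pm1}$ and $\Phi_k^\infty$ lie in $\mathcal C^\infty$. The formulas
$$
\big((g\otimes F)\chi\big)(E)=g\,\chi(\partial_FE),\qquad
\big(\chi\,(g\otimes F)\big)(E)=\chi(\partial'_FE)\,g
$$
make $\operatorname{Hom}_{\mathbb F}(U^+,U)$ a $(\mathcal C^0,\mathcal C^\infty)$-bimodule, because all sums are finite on each $E$. Put $\mathbf 1(E)=\langle E,1\rangle$ and $\iota(E)=E$. Then (A3) says that
$$\iota=\Theta_{>s}\,\mathbf 1\,\Theta_{<s}. \tag{11}$$

Now apply the second identity in (1) to $E$ and $f_k$. It gives
$$
Ef_k+E_1\langle E_2,f_k\rangle=f_kE+\sum_{j\ge0}\psi^0_{-j}\,\partial_{f_{k+j}}E. \tag{12}
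$$
Commuting the series $\psi^\infty$ past a current $\sum_le_lz^{-l}$ only produces a scalar series. So the part of $\Delta(E)$ with one letter in the second factor has the form
$$\sum_l\sum_{j\ge0}E^{(l)}\psi_j^\infty\otimes e_{-l-j},\qquad E^{(l)}\in U^+ .$$
Here $E^{(l)}=\gamma_1\partial'_{f_l}E$, by the explicit description of $\partial'$. Hence
$$E_1\langle E_2,f_k\rangle=\sum_{j\ge0}(\partial'_{f_{k-j}}E)\,\psi^\infty_j,$$
and (12) reads $\iota\,\Phi_k^\infty=\Phi^0_k\,\iota$.

Substitute (11), and multiply by $\Theta_{>s}^{-1}$ on the left and by $\Theta_{<s}^{-1}$ on the right:
$$
\mathbf 1\,\big(\Theta_{<s}\Phi_k^\infty\Theta_{<s}^{-1}\big)=\big(\Theta_{>s}^{-1}\Phi^0_k\Theta_{>s}\big)\,\mathbf 1 .
$$
The pairing is nondegenerate, so the two bracketed series agree term by term. Letting them act on $V\otimes W$ gives condition 3. ∎

The three lemmas give $J^0=\Theta_{>s}$ and $J^\infty=\Theta_{<s}^{-1}$. Since $d$ does not depend on $s$, we get $R_w^+=\Theta_{>w}^{-1}\Theta_{\ge w}=\Theta_w$. Exchanging the blocks gives $R_w^-$. This proves Theorem 1.

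## 4. Proof of Theorem 2

Write $R=(J')^{-1}HJ$ with $H=(d')^{-1}d$. Exchanging the blocks replaces $u$ by $u^{-1}$, so Theorem 1 gives
$$
R^0=(\Theta_{<s})_{21}\,H^0\,\Theta_{>s},\qquad
R^\infty=(\Theta_{>s})_{21}^{-1}\,H^\infty\,\Theta_{<s}^{-1}. \tag{13}
$$
By (7), $H$ acts on $|\lambda\rangle\otimes W$ as the operator
$$
\prod_{x\in\lambda}\psi(x)\prod_i\phi(a_i),\qquad\text{where}\quad
\phi(z)|\mu\rangle=\prod_{y\in\mu}q^{1/2}\frac{1-y/z}{1-qy/z}\,|\mu\rangle. \tag{14}
$$
The two expansions of $\phi(z)$ are
$$
D^{\pm1}\exp\sum_{\pm k>0}\frac{q^k-1}{|k|}\tau_kz^{-k}. \tag{15}
$$

**$U^{MO}$ lies in the image of $\widetilde U$.** In (13), the right factor removes boxes from $V$ and the left factor adds boxes to $V$. So $\langle\lambda'|R^\bullet|\lambda\rangle$ is a finite sum over intermediate states $\nu\subset\lambda\cap\lambda'$. Each summand is a product of three Laurent series in the same direction. By (14) and (15), their coefficients are elements of $\mathbb F(a)\otimes\widetilde U$ that do not depend on $r_2$. This argument applies to every auxiliary rank $r_1$.

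**The image of $\widetilde U$ lies in $U^{MO}$.** Take $r_1=1$ and $a_1=1$, and write $\phi=\phi(1)$. The vacuum element is $R_{\varnothing\varnothing}=\phi$. By (15), $U^{MO}$ contains $D^{\pm1}$, all $\tau_k$, and the coefficients of both expansions of $\phi^{-1}$. Next, (13) gives
$$
\begin{aligned}
R^0_{\varnothing\square}&=\gamma_1\,\phi\sum_{l>s}f_l,&
R^\infty_{\varnothing\square}&=-\gamma_1\,\phi\sum_{l<s}f_l,\\
R^0_{\square\varnothing}&=-[q]\sum_{l<s}e_{-l}\,\phi,&
R^\infty_{\square\varnothing}&=[q]\sum_{l>s}e_{-l}\,\phi .
\end{aligned}
$$
Dividing by $\phi$ and separating powers of $u$ yields every $e_l$ and $f_l$. Finally,
$$R_{\square\square}-R_{\square\varnothing}\,\phi^{-1}R_{\varnothing\square}=\psi(1)\,\phi .$$
This yields $c^{\pm1}$ and the $P_{0,k}$, and then (6) yields the $\omega_k$.

**The action is faithful.** This is known [N5]; here is a short proof. By (A1) and (6),
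$$\widetilde U=U^-\otimes\widetilde U^0\otimes U^+,\qquad \widetilde U^0=\mathbb F[c^{\pm1},D^{\pm1},\tau_k,\omega_k].$$
Suppose $g\neq0$ acts by zero on every $K(r)$. We may assume that $g$ changes the number of boxes by a fixed amount. Among its nonzero components, take the one with the largest number $n$ of letters $e$, and let $m$ be its number of letters $f$. Applying $\Upsilon$ to both outer factors turns this component into a nonzero element
$$\widehat g\in\mathbb F(z'_1,\dots,z'_n,z_1,\dots,z_m)\otimes\widetilde U^0 .$$

Let $r=n+m+i+j$. Consider the matrix element of $g$ from
$$(\square^n,\varnothing^m,\square^i,\varnothing^j)\quad\text{to}\quad(\varnothing^n,\square^m,\square^i,\varnothing^j),$$
where exponents count repeated entries of an $r$-tuple. Only the chosen component contributes, because $n$ boxes must be removed. All orderings in (5) are standard here. So, up to a nonzero factor, the matrix element is $\widehat g$ evaluated at
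$$
(z',z)=(a_1,\dots,a_{n+m}),\quad c=q^{r/2},\quad D=q^{i/2},\quad
\tau_k=\sum_{h=1}^{i}a_{n+m+h}^k,\quad \omega_k=\sum_{h=1}^ra_h^k .
$$
For large $i$ and $j$, the finitely many $\tau_k$ and $\omega_k$ that occur are algebraically independent over $\mathbb F(z',z)$. Each of their coefficients in $\widehat g$ is then a Laurent polynomial in $c,D$ that vanishes for all large $i,j$. Hence $\widehat g=0$, a contradiction.

**Hopf structure.** By (3) and (10), the expansion of $d^{-1}gd$ at $u=0$ is $\Delta^{\rm op}(g)$ for each generator $g$. We checked this for $f_k$ in Lemma 2, and it is immediate for $\psi$, $D$ and $\omega_k$. For $e_k$, removing a box from $\mu$ gives $1\otimes e_k$, and removing a box $x$ from $\lambda$ gives $e_k\otimes\psi(x)$, as required. Theorem 1 now gives the first formula in (8).

By symmetry, $(d')^{-1}gd'$ expands at $u=\infty$ to $\Delta(g)$. Taking logarithms in (14) and substituting (6) gives
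$$
(H^\infty)^{-1}=\Theta_\infty\exp\sum_{k>0}\gamma_k\,\omega_k\otimes\omega_{-k}.
$$
The last factor is central. Since $\operatorname{Stab}_s=d'HJ$, the second formula in (8) follows. On both sides the counit is the action on $K(0)$, and the antipode is determined by the bialgebra structure.

**Wall subalgebras.** The matrix elements of $q^{\pm\Omega}$ generate $\mathbb F[c^{\pm1},D^{\pm1}]$. By Theorem 1, those of $R^+_w$ are polynomials in the $P_{-m,l}$ with $m>0$ and $l/m=w$. By (2), the matrix element of $R_w^+$ between $P_{-m,l}|\varnothing\rangle$ and $\langle\varnothing|$ is a nonzero multiple of $P_{-m,l}$. Likewise the matrix elements of $R_w^-$ generate exactly the polynomials in the $P_{m,-l}$. The assertion about $U^\pm$ follows from (A3). ∎

## 5. The quantum difference equation and its limit

Both the geometric and the algebraic quantum difference equation have the form
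$$
\Psi(pz)=\mathbf M(z)\Psi(z),\qquad \mathbf M(z)=\mathcal O(1)\prod_{s-1<w<s}\mathbf B_w(z),
$$
with the same ordering of the factors. In our notation, the algebraic factors of [Z1] are
$$
\mathbf B_w(z)={:}\exp\Big(\sum_{m>0,\ l/m=w}\frac{\gamma_{m,l}}{c^m-z^{-m}p^l}\,P_{-m,l}P_{m,-l}\Big){:}\,, \tag{16}
$$
where normal ordering puts the box-removing operators on the right.

The geometric factors [OS] are defined from the wall $R$-matrices. Let $\mathsf J$ be the unitriangular solution of
$$q^\Omega R_w^-z^{-n_1}\mathsf J=\mathsf J\,q^\Omega z^{-n_1}.$$
Let $S_w$ be the antipode for the wall coproduct, which is determined by $(\Delta_w\otimes1)\mathsf R=\mathsf R_{13}\mathsf R_{23}$ for $\mathsf R=q^\Omega R_w^+$. The geometric $\mathbf B_w$ is obtained from $(1\otimes S_w)(\mathsf J^{-1})$ by multiplying the two tensor factors and substituting $z\mapsto zp^{-w}c^{-1}$.

For the limit, put $q_i=e^{\epsilon t_i}$, $a_j=e^{\epsilon\mathsf a_j}$ and $p=e^\epsilon$. Thus $-t_1,-t_2$ are the tangent weights of $\mathbb C^2$. Identify $|\lambda\rangle$ with the cohomology class whose restriction to $\mu$ is $\delta_{\lambda\mu}$. Let $\xi$ be cup product with the first Chern class of $\mathcal O(1)$.

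We use the following description of quantum cohomology from [MO, Part II]. Let $\beta_m$ be the Baranovsky operators, normalized by $[\beta_m,\beta_{-m}]=mr$. The operators $\beta_{\pm1}$ are scalar multiples of those given by the Hecke correspondence. Up to a scalar operator and the usual sign convention for $z$, quantum multiplication by the divisor is
$$
Q(z)=\xi+(t_1+t_2)\sum_{m>0}\frac{mz^m}{1-z^m}\beta_{-m}\beta_m .
$$
On $\mathrm{Fock}^{\otimes r}$ one has $\beta_m=\sum_i\alpha_m^{(i)}$. The operator $\xi$ is a sum of $r$ copies of Lehn's cubic operator, plus a linear combination of terms $\alpha^{(j)}_{-n}\alpha^{(i)}_n$. Taking two commutators kills the quadratic terms and shows that
$$
[[\xi,\beta_{\pm1}],\beta_{\pm m}]\ \text{ is a scalar multiple of }\ \beta_{\pm(m+1)}. \tag{17}
$$

**Theorem 3.** The geometric and algebraic quantum difference equations coincide, and
$$\mathbf M(z)=1+\epsilon Q(z)+O(\epsilon^2).$$
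Thus both degenerate to the Dubrovin connection $z\frac d{dz}-Q(z)$.

We first compute the limits of the generators.

**Lemma 4.** For $m>0$ and any $l$, the operator $\epsilon^{\pm mr-1}P_{\pm m,l}$ tends to a scalar multiple of $\beta_{\pm m}$ as $\epsilon\to0$.

*Proof.* By [N1; N3, §3],
$$
\Upsilon(P_{\pm m,l})=\operatorname{Sym}\Big[\frac{N_{m,l}(z)}{\prod_{i<m}(1-qz_{i+1}/z_i)}\prod_{i<j}\zeta(z_i/z_j)\Big], \tag{18}
$$
where $N_{m,l}$ is a sum of $\gcd(m,l)$ Laurent monomials in $q^{1/2},z_1,\dots,z_m$, each with coefficient $1$.

The matrix elements of $P_{\pm m,l}$ are $C^\pm$ times the sum of the bracket in (18) over standard orderings. This is Neguţ's tableau formula [N2, §5], which we check in our conventions. Let the variables approach the box weights along a generic line. By (5) and linearity, it suffices to show that every nonstandard term tends to zero, both in (18) and in (A1).

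Each wrongly ordered pair of adjacent boxes gives a zero, and a nonstandard ordering has such a pair. Poles come only from squares $\{x,q_1x,q_2x,qx\}$. A square gives at most one simple pole, and only when $x$ comes before $qx$ or immediately after it. In that case each of the two paths from $x$ to $qx$ contains a wrongly ordered pair. The paths through $q_1x$ have no pairs in common for different $x$, so they supply one zero per pole. If there are poles, choose one with $x=a_hq_1^iq_2^j$ and $i-j$ minimal. Its path through $q_2x$ supplies one more zero. This proves the tableau formula.

Now $C^\pm$ has order $\epsilon^{m\mp mr}$, each $\zeta$ in a standard term has a finite limit, and $N_{m,l}\to\gcd(m,l)$. Hence
$$\epsilon^{\pm mr-1}P_{\pm m,l}\longrightarrow\gcd(m,l)\,A_{\pm m},$$
where $A_{\pm m}$ does not depend on $l$. The operators $A_{\pm1}$ are multiples of the cohomological Hecke operators, and so of $\beta_{\pm1}$. The elliptic Hall relations give
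$$[P_{\pm1,1}-P_{\pm1,0},\,P_{\pm m,0}]=\pm[q_1^m][q_2^m]\,P_{\pm(m+1),1}.$$
By (3), the leading term of this identity is
$$[[\xi,A_{\pm1}],A_{\pm m}]=-m^2t_1t_2\,A_{\pm(m+1)}.$$
The lemma follows from (17) by induction on $m$. ∎

*Proof of Theorem 3.* By Theorem 1 the wall $R$-matrices are the Heisenberg exponentials $\Theta_w$ and $(\Theta_w)_{21}$. The geometric factor can then be computed as in [OS]. The wall coproduct is
$$\Delta_wP_{m,-l}=P_{m,-l}\otimes c^{-m}+1\otimes P_{m,-l},$$
so $S_wP_{m,-l}=-c^mP_{m,-l}$. Conjugation by $q^\Omega$ multiplies $P_{-m,l}\otimes P_{m,-l}$ by $\sigma_m=c^{-m}\otimes c^m$. Therefore
$$
\mathsf J=\exp\sum_{m>0,\ l/m=w}\frac{\gamma_{m,l}\,\sigma_m}{1-z^{-m}\sigma_m}\,P_{-m,l}\otimes P_{m,-l}.
$$
Inverting, applying $1\otimes S_w$, multiplying and shifting $z$ gives exactly (16). So the two equations coincide.

Since $\gamma_{m,l}$ has order $\epsilon^{-1}$, Lemma 4 gives
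$$\gamma_{m,l}\,P_{-m,l}\otimes P_{m,-l}=\epsilon\,\eta\,\beta_{-m}\otimes\beta_m+O(\epsilon^2)$$
for some scalar $\eta$. Comparing commutators with (2), where $c=q^{r/2}$, gives $\eta\,mr=-(t_1+t_2)mr$. So $\eta=-(t_1+t_2)$.

For each $m$, exactly $m$ integers $l$ satisfy $s-1<l/m<s$. On $M(n,r)$ only $m\le n$ contributes. Hence (16) gives
$$
\mathbf M(z)=1+\epsilon\Big(\xi-(t_1+t_2)\sum_{m>0}\frac m{1-z^{-m}}\beta_{-m}\beta_m\Big)+O(\epsilon^2)
=1+\epsilon Q(z)+O(\epsilon^2).\qquad∎
$$

## References

- [BS] I. Burban, O. Schiffmann, *On the Hall algebra of an elliptic curve, I*, Duke Math. J. 161 (2012).
- [DF] J. Ding, I. Frenkel, *Isomorphism of two realizations of quantum affine algebra $U_q(\widehat{\mathfrak{gl}}(n))$*, Comm. Math. Phys. 156 (1993).
- [EKP] B. Enriquez, S. Khoroshkin, S. Pakuliak, *Weight functions and Drinfeld currents*, Comm. Math. Phys. 276 (2007).
- [FT] B. Feigin, A. Tsymbaliuk, *Equivariant K-theory of Hilbert schemes via shuffle algebra*, Kyoto J. Math. 51 (2011).
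- [GTW] S. Gautam, V. Toledano Laredo, C. Wendlandt, *The meromorphic R-matrix of the Yangian*, arXiv:1907.03525.
- [KT] S. Khoroshkin, V. Tolstoy, *Twisting of quantum (super)algebras*, arXiv:hep-th/9404036.
- [MO] D. Maulik, A. Okounkov, *Quantum groups and quantum cohomology*, Astérisque 408 (2019).
- [N1] A. Neguţ, *The shuffle algebra revisited*, Int. Math. Res. Not. (2014).
- [N2] A. Neguţ, *Moduli of flags of sheaves and their K-theory*, Algebr. Geom. 2 (2015); arXiv:1209.4242.
- [N3] A. Neguţ, *The R-matrix of the quantum toroidal algebra*, arXiv:2005.14182.
- [N4] A. Neguţ, *Shuffle algebras for quivers and R-matrices*, arXiv:2109.14517.
- [N5] A. Neguţ, *Quantum loop groups and K-theoretic stable envelopes*, arXiv:2303.12041.
- [N6] A. Neguţ, *A new new coproduct on quantum loop algebras*, arXiv:2602.01130.
- [OS] A. Okounkov, A. Smirnov, *Quantum difference equation for Nakajima varieties*, Invent. Math. 229 (2022); arXiv:1602.09007.
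- [S] O. Schiffmann, *Drinfeld realization of the elliptic Hall algebra*, J. Algebraic Combin. 35 (2012).
- [SV] O. Schiffmann, E. Vasserot, *The elliptic Hall algebra and the K-theory of the Hilbert scheme of $\mathbb A^2$*, Duke Math. J. 162 (2013).
- [Z1] T. Zhu, *Instanton moduli space, stable envelopes and quantum difference equations*, arXiv:2408.15560.
- [Z2] T. Zhu, *Maulik–Okounkov quantum loop groups and Drinfeld double of preprojective K-theoretic Hall algebras*, arXiv:2511.02161.
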